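# How many points per curve? Minimax rates for the law of a random function and its nonlinear features

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent random curves of Sobolev smoothness $r$, each at $m$ noisy points. The existing minimax theory for this model concerns quantities determined by first and second moments. We find the minimax rates for the entire law of the curve in Wasserstein distance, and for expectations $\mathbb EF(X)$ of nonlinear maps $F$ of any smoothness $s$, real or Hilbert valued. The bounds match up to constants for all $n$ and $m$, under both independent and common designs. The law can be estimated at the fully observed rate exactly when $m\gtrsim(\log n)^{2r+1}$. Under the independent design, root-$n$ estimation of all real $s$-smooth functionals is possible exactly when $m\gtrsim n^{\max\{1/(8r),\,(2r+1)/(2rs)\}}$. Below this threshold there is a cascade of phase transitions, whose number grows without bound with $s$.

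## 1. The problem and previous results

Let $X,X_1,\dots,X_n$ be independent with law $P$ on $H=L^2[0,1]$. We observe the points $T_{ij}$ and
$$Y_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad i\le n,\quad j\le m .$$
The errors are i.i.d. $N(0,\sigma^2)$ with $\sigma>0$ known. Curves, points and errors are independent. In the *independent design* the $T_{ij}$ are i.i.d. uniform on $[0,1]$. In the *common design* $T_{ij}=j/m$.

Fix an integer $r\ge1$ and $M>0$. Put $\|x\|_r^2=\|x\|^2+\|x^{(r)}\|^2$, where $\|\cdot\|$ is the norm of $H$, and let
$$\mathcal P_q=\{P:\ \mathbb E\|X\|_r^q\le M^q\}.$$

Cai and Yuan [1] proved that the minimax squared error for the mean function has order
$$n^{-1}+(nm)^{-2r/(2r+1)}\ \ \text{(independent)},\qquad n^{-1}+m^{-2r}\ \ \text{(common)}.\tag{1}$$
So, for the mean, $n^{1/(2r)}$ points per curve are as good as the whole curve. Such phase transitions have since been found for the covariance [2,3,4], for principal components of growing index [4], and for functional linear regression [5]. All these targets are functions of first and second moments.

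The question behind this work is how much of what whole curves reveal about $P$ survives discrete sampling. Beyond second moments, the following is known.

- With bounded $m$, equality of two laws cannot be tested consistently (Zhu and Wang [6]).
- Kernel two-sample methods remain valid when each curve can be reconstructed accurately enough (Wynne and Duncan [7]). This is a sufficient condition only.
- Wasserstein rates are known for fully observed curves [8], for deconvolution in fixed dimension [9], and for a population of scalar binomial parameters [10].
- Minimax rates are known for smooth functionals of a *single* signal [11,12,13].

To my knowledge, no minimax rate in the model above was known for the law $P$, or for general nonlinear functionals of the curve.

## 2. Results

Let $s>0$, and let $\ell$ be the largest integer smaller than $s$. For a separable Hilbert space $G$, let $\mathcal F_s(G)$ consist of the $\ell$ times Fréchet differentiable maps $F:H\to G$ with
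$$\|F^{(k)}(0)\|\le1\quad(0\le k\le\ell),\qquad \|F^{(\ell)}(x)-F^{(\ell)}(y)\|\le\|x-y\|^{s-\ell}.$$
Derivatives carry the operator norm of multilinear maps. Up to scaling, the class contains the moment maps $x\mapsto x^{\otimes k}$ for $k\le s$, smooth losses such as $\log(1+e^{\langle\beta,x\rangle})$, and the feature map of the Gaussian kernel on $H$.

Fix $q\ge2\max(s,1)$. As usual in functional estimation [11], we consider the hardest functional in the class:
$$R(G)=\sup_{F\in\mathcal F_s(G)}\ \inf_{\hat\mu}\ \sup_{P\in\mathcal P_q}\mathbb E\|\hat\mu-\mathbb EF(X)\|^2 .$$
Constants in $\lesssim$ and $\asymp$ depend only on $r,s,q,M,\sigma$. Put $L=\log(en)$ and
$$\rho=m^{-r}+\min\big\{(mL)^{-r/(2r+2)},\ m^{-r/(2r+1)}\big\},\qquad \gamma_k=\frac{rk}{(2r+1)k-1}.$$
Thus
$$\rho\asymp\begin{cases}m^{-r},& m\le L^{1/(2r+1)},\\ (mL)^{-r/(2r+2)},& L^{1/(2r+1)}\le m\le L^{2r+1},\\ m^{-r/(2r+1)},& m\ge L^{2r+1}.\end{cases}$$

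**Theorem 1 (nonlinear features).** The following hold for all $n,m\ge1$.

(a) Under the independent design, if $\dim G=\infty$,
$$R(G)\asymp n^{-1}+(nm)^{-2r/(2r+1)}+\rho^{2s}.$$

(b) Under the independent design,
$$R(\mathbb R)\asymp n^{-1}+\sum_{2\le k<s}(nm^k)^{-2\gamma_k}+\rho^{2s}.$$

(c) Under the common design, for every $G\ne\{0\}$,
$$R(G)\asymp n^{-1}+m^{-2r}+\rho^{2s}.$$

When $m\ge L^{2r+1}$, the upper bounds hold for any unknown centered error distribution with variance at most $\sigma^2$.

**Theorem 2 (the whole law).** Let $W_1$ be the Wasserstein distance between laws on $H$, and let $q\ge2$. Under either design, for all $n,m\ge1$,
$$\inf_{\hat P}\sup_{P\in\mathcal P_q}\mathbb E\,W_1(\hat P,P)\asymp m^{-r}+(mL)^{-r/(2r+2)}+L^{-r}.\tag{2}$$
The lower bound holds for every design that is independent of the curves and errors.

The term $L^{-r}$ is the rate for fully observed curves. It is attained if and only if $m\gtrsim L^{2r+1}$.

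**Corollary 3 (root-$n$ thresholds).** Put
$$a=\max\Big\{\frac1{2r},\frac{2r+1}{2rs}\Big\}\ \text{ in cases (a), (c)},\qquad a=\max\Big\{\frac1{8r},\frac{2r+1}{2rs}\Big\}\ \text{ in case (b)}.$$
Then $R\lesssim1/n$ if and only if $m\gtrsim n^a$. If $m/n^a\to\infty$, the estimator of Section 4 satisfies, uniformly in $F$ and $P$,
$$n\,\mathbb E\Big\|\hat\mu-\frac1n\sum_{i=1}^nF(X_i)\Big\|^2\to0 .$$
It therefore has the same Gaussian limit as the average computed from the whole curves.

Three consequences deserve mention.

*The Cai–Yuan threshold extends far beyond the mean.* Parts (a) and (c) are the rates (1) plus one new term. The threshold $n^{1/(2r)}$ is valid for the whole class $\mathcal F_s(G)$ exactly when $s\ge2r+1$. Also, for any $\epsilon>0$, if $m\ge n^\epsilon$ and $q$ is large enough, the Gaussian kernel mean embedding of $P$ can be estimated at the rates (1). To see this, take $s$ large. This embedding determines $P$ [7].

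*Real functionals show a cascade of transitions.* Let $m=n^\alpha$. In (b), the $k$th term exceeds the next exactly when $\alpha>1/\{(2r+1)k(k+1)-2k-1\}$. For $r=2$ and large $s$, the first phases are:

| Range of $\alpha$ | Minimax risk |
|---|---|
| $\alpha\ge1/16$ | $n^{-1}$ |
| $1/25\le\alpha\le1/16$ | $(nm^2)^{-8/9}$ |
| $1/53\le\alpha\le1/25$ | $(nm^3)^{-6/7}$ |

*Pooling has a sharp limit.* A single curve can be recovered with error $m^{-r/(2r+1)}$. For the law, or for worst-case Lipschitz functionals, pooling improves on this only when $\log n\gg m^{1/(2r+1)}$.

The rates in Theorem 1 are worst-case rates. The least favorable $F$ depends on $n$ and $m$, and a particular $F$ may be easier. The estimators use $r$ and $s$, and I do not treat adaptation.

## 3. What one curve provides

For $K$ a power of two, let $S_K$ be the space of functions that are polynomials of degree less than $r$ on each dyadic interval of length $1/K$. Let $\Pi_K$ be the orthogonal projection onto $S_K$, and put $Q_K=\Pi_K-\Pi_{K/2}$, with $\Pi_{1/2}=0$. Taylor's formula and the Sobolev embedding give
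$$\|x-\Pi_Kx\|+\|Q_Kx\|\lesssim K^{-r}\|x\|_r,\qquad \sup_t|x(t)|\lesssim\|x\|_r.\tag{3}$$

Consider one curve $X$, and write $N=1+\|X\|_r$. Put $B=\lfloor q\rfloor+1$. Split the observations of the curve into $\ell+B$ batches according to the residue of $j$. Given $X$, the batches are independent.

If $m$ is bounded, all the claimed rates have order one and constant estimators attain them. In the upper bounds we may therefore assume that each batch has size $m'\asymp m$. This section and the next use only that the errors are i.i.d., centered, and of variance at most $\sigma^2$.

**Lemma 4.** Let $K\le m$ be a power of two. One batch gives an estimator $\hat x=\bar x+\xi$ with values in $S_K$ and the following properties.

- The term $\bar x\in S_K$ depends only on $X$ and the design. For each $p\ge2$, $\ \mathbb E[\|\bar x-X\|^p\mid X]\le C_p(K^{-r}N)^p$.
- Given the design, $\xi$ is a known linear function of the errors, with covariance at most $\tau^2I$, where $\tau^2=2\sigma^2/m'$.

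*Proof.* Call a dyadic interval $J$ *good* if every polynomial $g$ of degree less than $r$ satisfies
$$\frac12\int_Jg^2\le\frac1{m'}\sum_{T_j\in J}g(T_j)^2\le2\int_Jg^2 .$$
Then $\mathbb P(J\text{ is bad})\le Ce^{-cm|J|}$. For the independent design, apply Bernstein's inequality to the $r^2$ entries of the empirical Gram matrix of an orthonormal polynomial basis on $J$. The summands have size and variance $O(1/|J|)$. For the common design these entries are Riemann sums with error $O(1/(m|J|))$, so $J$ is good once $m|J|$ exceeds a constant.

If $[0,1]$ is bad, put $\hat x=0$. This event contributes at most $Ce^{-cm}N^p$ to the $p$th moment. Otherwise, starting from $[0,1]$, bisect each interval as long as it is longer than $1/K$ and both its halves are good. On each final interval, fit a polynomial of degree less than $r$ by least squares. Let $\bar x$ be the fit to the noiseless values. Goodness gives the covariance bound.

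On a final interval $J$, the Taylor polynomial $g$ of $X$ satisfies $\sup_J|X-g|^2\le|J|^{2r-1}\int_J(X^{(r)})^2$. Least squares is a contraction in the empirical norm, so goodness gives $\int_J(\bar x-g)^2\le4|J|\sup_J|X-g|^2$. Hence
$$\|\bar x-X\|^2\lesssim\int_0^1\lambda(t)^{2r}X^{(r)}(t)^2\,dt,$$
where $\lambda(t)$ is the length of the final interval containing $t$. For dyadic $\lambda>1/K$ we have $\mathbb P(\lambda(t)=\lambda)\le Ce^{-cK\lambda}$. Thus $\mathbb E\lambda(t)^{rp}\le C_pK^{-rp}$, and Minkowski's inequality finishes the proof. ∎

Under the independent design, let $K_*$ be the smallest power of two that is at least $m^{\max(s,1)}$. Then $K_*^{-r}\le\rho^s$. Under the common design, let $K_*$ be the largest power of two that is at most $m$.

**Lemma 5.** One batch gives $V\in S_{K_*}$ such that $v=\mathbb E[V\mid X]$ satisfies
$$\|v-X\|\lesssim K_*^{-r}N,\qquad \|Q_Kv\|\lesssim K^{-r}N\ \text{ for all dyadic }K,\qquad \operatorname{Cov}(V\mid X)\preceq CN^2m^{-1}I .$$

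*Proof.* Under the common design, use Lemma 4 with $K=K_*$. Under the independent design, take an orthonormal basis $(e_a)$ of $S_{K_*}$ and put
$$V=\frac1{m'}\sum_jY_j\sum_ae_a(T_j)e_a .$$
Then $v=\Pi_{K_*}X$. For $g\in S_{K_*}$,
$$\operatorname{Var}(\langle V,g\rangle\mid X)\le(\sup|X|^2+\sigma^2)\|g\|^2/m'.$$
In both designs, the bound on $Q_Kv$ follows from (3) and the bound on $v-X$ when $K\le K_*$. For larger $K$ we have $Q_Kv=0$. ∎

The first $\ell$ batches give $V_1,\dots,V_\ell$, with conditional means $v_1,\dots,v_\ell$. Define
$$\mathcal T(y;v)=\sum_{k=0}^{\ell}\frac1{k!}F^{(k)}(y)[v_1-y,\dots,v_k-y].$$
For fixed $y$, multilinearity gives $\mathbb E[\mathcal T(y;V)\mid X]=\mathcal T(y;v)$. This use of Taylor expansion and sample splitting comes from the single-signal theory [11,13].

For $F\in\mathcal F_s(G)$ and $k\le\ell$ we have $\|F^{(k)}(y)\|\lesssim(1+\|y\|)^{s-k}$. Replace the $v_i$ by $X$ one at a time, and then apply Taylor's theorem. This gives
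$$\|\mathcal T(y;v)-F(X)\|\lesssim\|y-X\|^s+K_*^{-r}(N+\|y\|)^s.\tag{4}$$

## 4. Upper bounds for $m\ge L^{2r+1}$

**Proposition 6.** Let $m\ge L^{2r+1}$. There is an estimator with
$$\Big(\mathbb E\Big\|\hat\mu-\frac1n\sum_iF(X_i)\Big\|^2\Big)^{1/2}\lesssim\rho^s+K_*^{-r}+(nm)^{-r/(2r+1)} .$$
For $G=\mathbb R$, the last term can be replaced by $\sum_{1\le k<s}(nm^k)^{-\gamma_k}$.

*Proof.* Let $K_0$ be the largest power of two not exceeding $m^{1/(2r+1)}$, and put $\delta=K_0^{-r}$. Then $\delta\asymp\rho$ and $K_0/m\asymp\delta^2$.

**Step 1: a pilot estimate.** Apply Lemma 4 with $K=K_0$ to the last $B$ batches. Each estimate has conditional mean squared error $O(\delta^2N^2)$. We use the median device of Nemirovski and Yudin. Around each estimate, take the smallest ball that contains more than half of the estimates, and let $y$ be the center of the smallest of these balls.

If more than half of the estimates are within $u$ of $X$, then $\|y-X\|\le3u$. Chebyshev's inequality and independence give $\mathbb P(\|y-X\|>t\delta N\mid X)\lesssim t^{-B}$. Since $B>q$, the variable
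$$W=N+\|y-X\|/\delta$$
satisfies $\mathbb EW^q\lesssim1$. Also $\|F^{(k)}(y)\|\lesssim W^{s-k}$.

**Step 2: frequency blocks.** Put $D_0=\Pi_{K_0}$ and $D_j=Q_{2^jK_0}$ for $j\ge1$. Since $y\in S_{K_0}$, Lemma 5 gives
$$\|D_j(v_i-y)\|\lesssim W\delta2^{-rj},\qquad \mathbb E\big[\|D_j(V_i-v_i)\|^2\mid X,y\big]\lesssim W^2\delta^22^j.\tag{5}$$
For $1\le k\le\ell$ and $\mathbf j\in\mathbb N_0^k$, write $|\mathbf j|=\sum_ij_i$ and
$$U_{\mathbf j}=F^{(k)}(y)[D_{j_1}(V_1-y),\dots,D_{j_k}(V_k-y)],\qquad u_{\mathbf j}=\mathbb E[U_{\mathbf j}\mid X,y].$$
Only finitely many of these terms are nonzero. By (5),
$$(\mathbb E\|u_{\mathbf j}\|^2)^{1/2}\lesssim b_{\mathbf j}:=\delta^k2^{-r|\mathbf j|}.$$

Expand $U_{\mathbf j}-u_{\mathbf j}$ as a sum over nonempty sets $A\subset\{1,\dots,k\}$. The term for $A$ has $D_{j_i}(V_i-v_i)$ in the slots $i\in A$, and $D_{j_i}(v_i-y)$ in the others. By (5) and conditional independence,
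$$(\mathbb E\|U_{\mathbf j}-u_{\mathbf j}\|^2)^{1/2}\lesssim a_{\mathbf j}:=\delta^k2^{|\mathbf j|/2}.\tag{6}$$

If $G=\mathbb R$, choose $i\in A$ with the largest $j_i$, and condition on everything except $V_i$. The term is then a linear functional of $V_i-v_i$. The covariance bound of Lemma 5 replaces the factor $\delta^22^{j_i}$ in its second moment by $1/m\asymp\delta^2/K_0$. So for real $F$, the bound (6) holds with
$$a_{\mathbf j}:=\delta^kK_0^{-1/2}\,2^{(|\mathbf j|-\max\mathbf j)/2}.\tag{7}$$

**Step 3: the estimator.** Let $J_k=\{\mathbf j:a_{\mathbf j}\le\sqrt n\,b_{\mathbf j}\}$. When using (7), take $J_1=\mathbb N_0$ instead. Let $\hat\mu$ be the average over the $n$ curves of
$$U=F(y)+\sum_{k=1}^\ell\frac1{k!}\sum_{\mathbf j\in J_k}U_{\mathbf j}.$$
For each curve,
$$U-F(X)=\mathcal T(y;v)-F(X)+\sum_{k=1}^\ell\frac1{k!}\Big\{\sum_{\mathbf j\in J_k}(U_{\mathbf j}-u_{\mathbf j})-\sum_{\mathbf j\notin J_k}u_{\mathbf j}\Big\}.$$
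By (4), the first difference has root mean square $O(\delta^s+K_*^{-r})$. The terms $U_{\mathbf j}-u_{\mathbf j}$ are centered and independent across curves. After averaging, order $k$ therefore contributes at most a constant times
$$\Sigma_k=\sum_{\mathbf j}\min\{a_{\mathbf j}/\sqrt n,\ b_{\mathbf j}\}.$$
The exception is the real case with $k=1$. There the whole term is $F'(y)[V_1-v_1]$, which contributes $O((nm)^{-1/2})$, and $\gamma_1=1/2$.

**Step 4: summation.** With (6),
$$\Sigma_k\le\delta^k\sum_{t\ge0}(t+1)^{k-1}\min\{2^{t/2}n^{-1/2},2^{-rt}\}\lesssim\delta^kL^{k-1}n^{-r/(2r+1)}.$$
Since $m\ge L^{2r+1}$, we have $\delta L\lesssim1$. Hence $\Sigma_k\lesssim(nm)^{-r/(2r+1)}$.

With (7) and $k\ge2$, put $t=|\mathbf j|$ and $w=\max\mathbf j-\min\mathbf j$. Then $\max\mathbf j\ge(t+w)/k$, and at most $(2w+1)^k$ indices share a given pair $(t,w)$. Summing two geometric series gives, for $z\ge1$,
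$$\sum_{t\ge0}\min\{z^{-1/2}2^{t(k-1)/(2k)},\ 2^{-rt}\}\lesssim z^{-\gamma_k}.$$
Take $z=nK_02^{w/k}$. Then
$$\Sigma_k\lesssim\delta^k(nK_0)^{-\gamma_k}\sum_{w\ge0}(2w+1)^k2^{-w\gamma_k/k}\lesssim(nm^k)^{-\gamma_k},$$
because $rk+\gamma_k=(2r+1)k\gamma_k$. ∎

We have $\mathbb E\|F(X)\|^2\lesssim1$, so $n^{-1}\sum_iF(X_i)$ has mean squared error $O(1/n)$. The weighted arithmetic–geometric mean inequality gives
$$(nm)^{-2r/(2r+1)}\le n^{-1}+m^{-2r}.\tag{8}$$
Proposition 6 therefore proves all the upper bounds of Theorem 1 for $m\ge L^{2r+1}$.

## 5. Upper bounds by deconvolution

For smaller $m$ we need a pilot that is closer to $X$ than any estimate from one curve can be. We cannot compute such a pilot. We can, however, estimate expectations over it without bias, using signed weights.

Let $K$ be the largest power of two with
$$K\le c_1\min\{m,\ (mL)^{1/(2r+2)},\ L\},$$
where $c_1\le1$ is a small constant. If there is none, the rates to be proved have order one, and constant estimators suffice. Otherwise $K^{-r}$ has the order of (2). For $m<L^{2r+1}$ it also has the order of $\rho$.

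Identify $S_K$ with $\mathbb R^d$, $d=rK$, through an orthonormal basis adapted to $S_1\subset S_2\subset S_4\subset\cdots$. Apply Lemma 4 to the last batch. By adding auxiliary Gaussian noise with covariance $\tau^2I-\operatorname{Cov}(\xi\mid\text{design})$, we may assume that
$$\hat x=\bar x+\tau g,$$
where $g$ is standard Gaussian in $\mathbb R^d$ and independent of $X$, the design and the other batches. The losses are convex, so this randomization can be averaged out.

Fix an even Schwartz probability density $p$ on $\mathbb R$ whose Fourier transform $\hat p(\omega)=\int e^{i\omega t}p(t)\,dt$ is supported in $[-1,1]$. Put $b=K^{r+1/2}$, and define the usual deconvolution kernel by
$$\hat\kappa(\omega)=\hat p(\omega)e^{\tau^2b^2\omega^2/2},\qquad \kappa_d(z)=\prod_{a=1}^db\,\kappa(bz_a).$$
Plancherel's theorem, applied to $\hat\kappa$ and its first $\ell+2$ derivatives, gives
$$\|\kappa\|_{L^2}+\int(1+|t|)^s|\kappa(t)|\,dt\le A:=Ce^{\tau^2b^2}.$$
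For any fixed $C_0$, a small enough $c_1$ ensures
$$e^{C_0K}A^d\le\exp\{C(K+K^{2r+2}/m)\}\le(en)^{1/8}.\tag{9}$$

Let $Z\in\mathbb R^d$ be independent of everything else, with i.i.d. coordinates of density $b\,p(b\,\cdot)$. The pilot is $y^*=\bar x+Z$. Since $\sqrt d/b\asymp K^{-r}$, Lemma 4 gives
$$\mathbb E\|y^*-X\|^q\lesssim K^{-rq}.\tag{10}$$
Taking Fourier transforms shows that
$$y\mapsto\mathbb E[\kappa_d(y-\hat x)\mid X,\bar x]\ \text{ is the conditional density of }y^*.\tag{11}$$

### Theorem 1 for $m<L^{2r+1}$

Let $\hat\mu$ be the average over the curves of
$$U=\int_{S_K}\mathcal T(y;V)\,\kappa_d(y-\hat x)\,dy .$$
Since $b\ge1$, we have $1+\|z\|\le\prod_a(1+|bz_a|)$. Therefore
$$\|U\|\lesssim A^d\sum_{k=0}^\ell(1+\|\hat x\|)^{s-k}\prod_{i\le k}(1+\|\hat x\|+\|V_i\|).$$
Also $\mathbb E[\|V_i\|^2\mid X]\lesssim K_*N^2$ and $\mathbb E\|\hat x\|^q\lesssim1$. Hence
$$\mathbb E\|U\|^2\lesssim A^{2d}K_*^\ell\lesssim n^{1/4}L^C .$$

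By (11), $\mathbb EU=\mathbb E\,\mathcal T(y^*;v)$. By (4) and (10), the bias is $O(\rho^s+K_*^{-r})$. The variance of $\hat\mu$ is $O(n^{-3/4}L^C)$. This is $O(\rho^{2s})$, because $\rho\ge L^{-r(2r+1)}$. All upper bounds of Theorem 1 are now proved. ∎

### The upper bound of Theorem 2

Take $s=1$ above. In this proof, $j$ and $k$ range over powers of two up to $K$. Let $f_k$ be the density of $\Pi_ky^*$ on $S_k$, and put
$$\hat f_k(y)=\frac1n\sum_{i=1}^n\kappa_{rk}(y-\Pi_k\hat x_i).$$
By (11), this estimator is unbiased, and $\mathbb E\|\hat f_k-f_k\|_{L^2}^2\le(A^2b)^{rk}/n$. Define
$$B_k=(K/k)^{r+1},\qquad \Omega_k=\{y\in S_k:\ \|Q_jy\|\le B_kj^{-r}\text{ for all }j\le k\}.$$
The range of $Q_j$ has dimension $d_j\asymp j$. A ball of radius $u$ in that dimension has volume at most $(Cu/\sqrt{d_j})^{d_j}$. Since $B_k\le(K/j)^{r+1}$ for $j\le k$,
$$b^{rk}\operatorname{vol}(\Omega_k)\le\prod_{j\le K}\big(C(K/j)^{2r+3/2}\big)^{d_j}\le e^{C_0K}.\tag{12}$$

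For 1-Lipschitz $F:H\to\mathbb R$ with $F(0)=0$, put
$$\hat\Lambda F=\sum_k\int_{\Omega_k}\{F(y)-F(\Pi_{k/2}y)\}\,\hat f_k(y)\,dy .$$
Compare this with the telescoping sum $F(y^*)=\sum_k\{F(\Pi_ky^*)-F(\Pi_{k/2}y^*)\}$. Uniformly in $F$,
$$|\hat\Lambda F-\mathbb EF(X)|\le\mathbb E\|y^*-X\|+\sum_k\mathbb E\big[\|Q_ky^*\|\mathbf 1\{\Pi_ky^*\notin\Omega_k\}\big]+K^{r+1}\sum_k\operatorname{vol}(\Omega_k)^{1/2}\|\hat f_k-f_k\|_{L^2}.$$

The first term is $O(K^{-r})$ by (10). By (3) and (10), $W^*=\max_jj^r\|Q_jy^*\|$ has a bounded second moment. So the second term is at most
$$\sum_kk^{-r}\,\mathbb E[W^*\mathbf 1\{W^*>B_k\}]\lesssim\sum_kk^{-r}/B_k\lesssim K^{-r}.$$
By (9) and (12), the third term has expectation $O(n^{-1/4})$, which is $O(K^{-r})$ because $K\le L$.

From a countable $W_1$-dense family of laws, choose $\hat P$ to minimize $\sup_F|\hat\Lambda F-\int F\,d\hat P|$ to within $K^{-r}$. Kantorovich duality gives
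$$W_1(\hat P,P)\le2\sup_F|\hat\Lambda F-\mathbb EF(X)|+K^{-r}.$$
Taking expectations proves the upper bound. ∎

## 6. Distant laws that cannot be distinguished

Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$, and a small constant $\eta\in(0,1]$. For any integer $K\ge1$ and $\theta\in\mathbb R^K$, put
$$\psi_a(t)=\psi(Kt-a+1),\qquad h=\eta K^{-r},\qquad x_\theta=h\sum_{a=1}^K\theta_a\psi_a .$$
Writing $|\cdot|$ for the Euclidean norm, we have
$$\|x_\theta\|=h\|\psi\|\,|\theta|/\sqrt K,\qquad \|x_\theta\|_r\le C\eta\,|\theta|/\sqrt K.\tag{13}$$
So if $\mathbb E|\theta|^q\le CK^{q/2}$, the law of $x_\theta$ lies in $\mathcal P_q$ for small $\eta$.

**Proposition 7.** There are $P_0,P_1\in\mathcal P_q$, carried by disjoint countable sets $A_0,A_1$, with these properties:

1. Distinct points of $A_0\cup A_1$ are at distance at least $c\rho$.
2. For every fixed design, the two laws of the full data are within total variation distance $1/2$.

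*Proof.* We give one construction for each of the two summands of $\rho$, and use the one with the larger separation.

**Separation $m^{-r}$.** Let $K=40m$. At most $2^{0.47K}$ vectors in $\mathbb F_2^K$ have weight at most $K/10$. A given nonzero vector belongs to a uniformly random subspace of dimension $K/2$ with probability at most $2^{-K/2}$, and the same holds for the dual subspace. So there is a linear code $\mathcal C$ of dimension $K/2$ such that both $\mathcal C$ and its dual have minimum weight greater than $4m$.

Form $z$ by keeping half of the ones, rounded down, in a nonzero codeword of minimum weight. Distinct points of $\mathcal C\cup(\mathcal C+z)$ then differ in at least $K/20$ places.

Let $P_0$ and $P_1$ be the laws of $x_\theta$ for $\theta\in\{0,1\}^K$ uniform on $\mathcal C$ and on $\mathcal C+z$. By (13), the separation has order $m^{-r}$. The dual distance exceeds $m$, so any $m$ coordinates of $\theta$ are uniformly distributed under both laws. The observations of a curve involve at most $m$ coordinates. Hence the two laws of the data are identical.

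**Separation $\min\{(mL)^{-r/(2r+2)},m^{-r/(2r+1)}\}$.** Let
$$K=\big\lceil\max\{(mL)^{1/(2r+2)},\ m^{1/(2r+1)},\ 2\}\big\rceil .$$
We use two cosets of a lattice. The principle that Gaussian noise hides the coset when the dual lattice has no short vectors is familiar from lattice cryptography [14]. Here we control the dual in the $\ell^1$ norm, which handles every design at once.

*The lattice.* Siegel's mean value theorem [15] states that, for $K\ge2$, the expected number of nonzero points of a Haar-random unimodular lattice in a Borel set equals the volume of that set. The dual lattice is also Haar distributed.

The Euclidean ball of radius $\sqrt K/10$ has volume at most $(\sqrt{2\pi e}/10)^K$. The $\ell^1$ ball of radius $K/10$ has volume at most $(2e/10)^K$. These volumes sum to less than one. So there is a unimodular lattice $\Lambda$ with
$$|\lambda|>\sqrt K/10\quad(0\ne\lambda\in\Lambda),\qquad |\zeta|_1>K/10\quad(0\ne\zeta\in\Lambda^*).$$
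Let $z$ be half of a shortest nonzero vector of $\Lambda$. Distinct points of $\Lambda\cup(\Lambda+z)$ are more than $\sqrt K/20$ apart.

*The laws.* With $p$ as in Section 5, let $f(\theta)=\prod_ap(\theta_a/10)/10$. Its Fourier transform is supported in $\{|\omega|_1\le K/10\}$. For $u\in\{0,z\}$, put
$$\pi_u=\sum_{\theta\in\Lambda+u}f(\theta)\,\delta_\theta .$$
For $|\omega|_1\le K/2$, Poisson summation gives
$$\hat\pi_u(\omega)=\sum_{\zeta\in\Lambda^*}e^{2\pi i\langle\zeta,u\rangle}\hat f(\omega-2\pi\zeta)=\hat f(\omega),\tag{14}$$
because $2\pi/10-1/2>1/10$. Thus $\pi_0$ and $\pi_z$ are probability measures with the same polynomial moments as $f$. In particular $\int|\theta|^q\,d\pi_u\le CK^{q/2}$. Let $P_0,P_1$ be the corresponding laws of $x_\theta$. By (13), they lie in $\mathcal P_q$, and their separation has order $K^{-r}$.

*Total variation.* Fix the sampling points of one curve. Give the statistician an extra observation $h\theta_a\sqrt{m/K}+N(0,\sigma^2)$ for each $a$. This can only increase total variation. A sufficient statistic is then $D\theta+g$, where $g$ is standard Gaussian in $\mathbb R^K$ and
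$$D=\operatorname{diag}(h\sqrt{N_a}/\sigma),\qquad N_a=m/K+\sum_j\psi_a(T_j)^2 .$$
Since $\sum_aN_a\le2m$, Cauchy–Schwarz gives $|D\omega|_1\le h\sqrt{2m}\,|\omega|/\sigma$. Let $\nu$ be the image of $\pi_0-\pi_z$ under $D$. By (14), $\hat\nu$ vanishes on the Euclidean ball of radius $w=\sigma K/(2h\sqrt{2m})$. By the choice of $K$,
$$w^2=\frac{\sigma^2K^{2r+2}}{8\eta^2m}\ge\frac{\sigma^2}{8\eta^2}\max(K,L).$$

Let $\phi$ be the standard Gaussian density on $\mathbb R^K$. Let $\beta$ be the $L^2$ projection of $\sqrt\phi$ onto the frequencies $|\omega|\le w/2$. The Fourier transform of $\beta^2\in L^1$ is supported in $|\omega|\le w$, so $\nu*\beta^2=0$.

The squared Fourier transform of $\sqrt\phi$ is proportional to the $N(0,I/4)$ density. Hence
$$\|\sqrt\phi-\beta\|_{L^2}^2=\mathbb P(\chi_K^2>w^2)\le2^{K/2}e^{-w^2/4}.$$
The total variation distance for one curve is therefore at most
$$\tfrac12\|\nu*(\phi-\beta^2)\|_{L^1}\le\|\phi-\beta^2\|_{L^1}\le2\|\sqrt\phi-\beta\|_{L^2}\le2^{1+K/4}e^{-w^2/8}.$$
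For small $\eta$ this is at most $1/(2n)$. Sum over the $n$ curves. ∎

## 7. The lower bound behind the cascade

**Proposition 8.** Under the independent design, for each integer $k$ with $2\le k<s$,
$$R(\mathbb R)+n^{-1}\gtrsim(nm^k)^{-2\gamma_k}.$$

*Proof.* Put $K=\lceil(nm^k)^{1/((2r+1)k-1)}\rceil$. The right side has order $K^{-2rk}$, so we may assume $K^{2rk}<n$. Then $K^{k-1}>m^k$, and hence $K\ge m$.

Use the curves $x_\theta$ of Section 6 with $kK$ bumps. Now $h=\eta(kK)^{-r}$, and $mh^2\le1$. Write $\theta=(\theta^1,\dots,\theta^k)$, with $\theta^i\in\{\pm1\}^K$.

**The two laws.** Let $\Gamma$ be a $k$-linear form on $\mathbb R^K$ with i.i.d. standard Gaussian coefficients. We will fix a realization at the end. Draw $\theta^1,\dots,\theta^{k-1}$ independently and uniformly, and put
$$g=\Gamma(\theta^1/\sqrt K,\dots,\theta^{k-1}/\sqrt K,\ \cdot\ )\in\mathbb R^K .$$
Under $\pi_\pm$, set $\theta^k=\pm\operatorname{sign}(g)$ coordinatewise. For almost every $\Gamma$, no coordinate of $g$ is ever zero. Both laws of $x_\theta$ lie in $\mathcal P_q$.

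**The functional.** Let $E_ix\in\mathbb R^K$ list the inner products of $x$ with the normalized bumps in group $i$. Then $\|E_i\|\le1$. Put
$$F(x)=cK^{-1/2}\,\Gamma(E_1x,\dots,E_kx).$$
A union bound over $1/(2k)$-nets of the $k$ unit spheres shows that $\Gamma$ has operator norm at most $C\sqrt K$ with probability at least $0.95$. On this event, $F\in\mathcal F_s(\mathbb R)$ for a small constant $c$.

The expectations of $F(x_\theta)$ under $\pi_\pm$ are $\pm c'h^k\Delta$, where $\Delta=\mathbb E_\theta|g|_1/K$. We have $\mathbb E_\Gamma\Delta=\sqrt{2/\pi}$ and $\mathbb E_\Gamma\Delta^2\le1$. By the Paley–Zygmund inequality, $\Delta\ge(2\pi)^{-1/2}$ with probability at least $1/(2\pi)>0.15$.

**The likelihoods.** Let $\mathbb Q$ be the law of one curve's data when $X=0$. Let $\mathcal L_\theta$ be the likelihood ratio of $x_\theta$ with respect to $\mathbb Q$, and put $\mathcal L_\pm=\int\mathcal L_\theta\,d\pi_\pm$.

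Under $(\pi_++\pi_-)/2$, the vector $\theta$ has mean zero. Jensen's inequality gives $(\mathcal L_++\mathcal L_-)/2\ge e^{-mh^2/(2\sigma^2)}\gtrsim1$. So the squared Hellinger distance for one curve is at most a constant times
$$I(\Gamma)=\mathbb E_{\mathbb Q}(\mathcal L_+-\mathcal L_-)^2 .$$

Put $s_i=\langle\theta^i,\theta'^i\rangle/K$. A Gaussian integral gives
$$\mathbb E_{\mathbb Q}\mathcal L_\theta\mathcal L_{\theta'}=\Big(\int_0^1e^{x_\theta x_{\theta'}/\sigma^2}\Big)^m=f(s_1+\dots+s_k),\qquad f(u)=(\alpha+\beta u)^m,$$
where $\alpha=\int_0^1\cosh(h^2\psi^2/\sigma^2)$ and $\beta=k^{-1}\int_0^1\sinh(h^2\psi^2/\sigma^2)$. Since $\alpha+k\beta\le e^{h^2/\sigma^2}$ and $mh^2\le1$,
$$\sup_{|u|\le k}|f^{(k)}(u)|\le C(mh^2)^k.\tag{15}$$

Let $\theta,\theta'$ be independent with law $\pi_+$. Expanding the square gives
$$I(\Gamma)=2\,\mathbb E\big[f(s_1+\dots+s_k)-f(s_1+\dots+s_{k-1}-s_k)\big].$$
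For $i<k$, changing the signs of $\theta^i$ and $\theta^k$ together preserves $\pi_+$. So for $e\in\{\pm1\}^k$, the value of $\mathbb Ef(\sum_ie_is_i)$ depends only on $\prod_ie_i$. It follows that $I(\Gamma)=4\,\mathbb E\,\Psi(s_1,\dots,s_k)$, where
$$\Psi(s_1,\dots,s_k)=2^{-k}\sum_e\Big(\prod_ie_i\Big)f\Big(\sum_ie_is_i\Big)=2^{-k}\int_{-s_1}^{s_1}\!\cdots\!\int_{-s_k}^{s_k}f^{(k)}\Big(\sum_iu_i\Big)\,du .$$
The function $\Psi$ is odd in $s_k$. By (15), it is Lipschitz in $s_k$ with constant $C(mh^2)^k|\varrho|$, where $\varrho=s_1\cdots s_{k-1}$.

Now condition on $\theta^i,\theta'^i$ for $i<k$, and average over $\Gamma$. The pairs $(g_a,g'_a)$ are independent standard Gaussian pairs with correlation $\varrho$. So $s_k$ is an average of $K$ independent signs, each with mean $(2/\pi)\arcsin\varrho$.

Couple these signs monotonically with fair signs, whose average we call $\tilde s_k$. Then $\mathbb E|s_k-\tilde s_k|\le|\varrho|$. By oddness, $\Psi$ has conditional mean zero when $s_k$ is replaced by $\tilde s_k$. Therefore
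$$\mathbb E_\Gamma I(\Gamma)\le C(mh^2)^k\,\mathbb E\varrho^2=C(mh^2)^kK^{-(k-1)}\le C\eta^{2k}/n,$$
with $C$ independent of $\eta$.

**Conclusion.** By Markov's inequality, $I(\Gamma)\le20C\eta^{2k}/n$ with probability at least $0.95$. Hence some $\Gamma$ satisfies this bound, the operator norm bound and the lower bound on $\Delta$. Fix it.

For small $\eta$, the two laws of the data from $n$ curves are within total variation distance $1/2$. The two values of $\mathbb EF(X)$ differ by at least a constant times $K^{-rk}$. Le Cam's two-point inequality [16] completes the proof. ∎

## 8. Completion of the proofs

### Lower bounds in Theorem 1

It suffices to obtain each term separately. A lower bound for $\mathbb R$ holds for every $G\ne\{0\}$.

*The term $\rho^{2s}$.* Take $A_0,A_1$ from Proposition 7, with separation at least $\epsilon$, where $\epsilon\asymp\rho$ and $\epsilon\le1$. Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/9,\infty)$. As in [11,12], use a sum of bumps:
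$$F(x)=c\,\epsilon^s\sum_{z\in A_0}\chi(\|x-z\|^2/\epsilon^2).$$
The bumps have separated supports, so $\|F^{(k)}(x)\|\le Cc\,\epsilon^{s-k}$ for $k\le\ell+1$. Hence
$$\|F^{(\ell)}(x)-F^{(\ell)}(y)\|\le Cc\,\epsilon^{s-\ell}\min\{1,\|x-y\|/\epsilon\}\le Cc\,\|x-y\|^{s-\ell}.$$
Thus $F\in\mathcal F_s(\mathbb R)$ for small $c$. Its expectation is $c\epsilon^s$ under $P_0$ and zero under $P_1$. Le Cam's inequality gives $R\gtrsim\rho^{2s}$.

*The term $n^{-1}$.* Use two fixed small curves and one bump that separates them. Compare the mixing weights $1/2$ and $1/2+c/\sqrt n$. Together with Proposition 8, this completes (b).

*The remaining terms in (a) and (c).* If $s<1$, then $m^{-2r}\lesssim\rho^{2s}$, and by (8) there is nothing left to prove. So let $s\ge1$. The class then contains every linear map of norm one, and the arguments are those for the mean [1].

For (a), let $F$ be a linear isometry of $H$ into $G$. Let $X=x_\theta$ be deterministic, with $\theta\in\{0,1\}^K$ and $K=\lceil(nm)^{1/(2r+1)}\rceil$. Neighboring values of $\theta$ have Kullback–Leibler divergence at most $nmh^2/(2\sigma^2K)\le\eta^2/(2\sigma^2)$. Assouad's lemma [16] gives $R\gtrsim K^{-2r}$.

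For (c), take $K=m$ and $\theta=(1,\dots,1)$. The curves $0$ and $x_\theta$ agree on the grid. The functional $\langle\cdot,x_\theta\rangle/\|x_\theta\|$ separates them by a constant times $m^{-r}$. ∎

### Lower bound in Theorem 2

The right side of (2) has order $\rho+L^{-r}$. The laws in Proposition 7 satisfy $W_1(P_0,P_1)\ge c\rho$, so Le Cam's inequality gives the term $\rho$.

For the term $L^{-r}$ we use the standard packing argument, and reveal the whole curves. Take $K=\lceil8\log_2(4n)\rceil$. The Varshamov–Gilbert bound [16] gives $4n$ curves $x_\theta$, $\theta\in\{0,1\}^K$, at mutual distance at least $\epsilon\asymp L^{-r}$.

Group them into $2n$ pairs. For $\omega\in\{0,1\}^{2n}$, let $P_\omega$ be uniform on the $2n$ curves that $\omega$ selects, one from each pair. With $d_H$ the Hamming distance,
$$W_1(P_\omega,P_{\omega'})\ge\epsilon\,d_H(\omega,\omega')/(2n).$$
A sample of size $n$ misses at least $n$ pairs. For uniform $\omega$, every estimator of $\omega$ therefore has expected Hamming error at least $n/2$. Rounding $\hat P$ to the nearest $P_\omega$ shows that its average risk is at least $\epsilon/8$. ∎

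### Proof of Corollary 3

If $\rho^{2s}\lesssim1/n$, then $m\gtrsim n^{1/(2rs)}$, and so $\rho\asymp m^{-r/(2r+1)}$. Thus $\rho^{2s}\lesssim1/n$ exactly when $m\gtrsim n^{(2r+1)/(2rs)}$.

The middle terms in (a) and (c) are $O(1/n)$ exactly when $m\gtrsim n^{1/(2r)}$. The $k$th term in (b) is $O(1/n)$ exactly when $m\gtrsim n^{(k-1)/(2rk^2)}$. This exponent is largest at $k=2$, where it equals $1/(8r)$. For $s\le2$ the sum is empty, but then $(2r+1)/(2rs)>1/(8r)$, so the formula for $a$ still holds.

If $m/n^a\to\infty$, every term in Proposition 6 is $o(n^{-1/2})$. This gives the last assertion. ∎
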